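\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{On the stationary solutions of moving-average models with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all strictly stationary solutions of the two-regime threshold moving-average model, for every order, delay and innovation law. The stationary law is unique and mixing unless the regimes switch deterministically. For any number of regimes we give a necessary and sufficient condition for uniqueness and a sharp bound on the number of ergodic solutions. With three regimes, uniqueness is already undecidable.

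\medskip\noindent\emph{Keywords:} ergodicity; feedback; mixing; stationarity; thresholds; undecidability; uniqueness.
\end{abstract}

\section{Introduction}

A linear moving average of i.i.d.\ innovations is stationary and ergodic whatever its coefficients. In a threshold moving-average (TMA) model, following the threshold principle of Tong \cite{Tong}, an earlier value of the series selects the coefficients. The series is then defined only implicitly, and it is natural to ask how much of the linear picture survives.

Existence of stationary solutions was studied by Liu and Susko \cite{LS} and Ling \cite{Ling}. Ling, Tong and Li \cite{LTL} gave a sufficient condition for uniqueness and ergodicity at order one, and Chan and Goracci \cite{CG} classified invertible first-order models with an autoregressive part. The closest work to ours is Li, Ling and Tong \cite{LLT}. For two regimes and any finite order, they obtained a unique stationary ergodic solution in closed form, provided that the two moving averages fall on the same side of the threshold with positive probability. The multiple-regime model is considered in Li \cite{Li}.

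The hypothesis of \cite{LLT} makes trajectories with different starting values merge. It is automatic for unbounded innovations, but for bounded ones it can fail on open sets of parameters. In this paper we remove it. Uniqueness in law and mixing turn out to persist when trajectories never merge, apart from two deterministic switching patterns whose solutions we list. The key fact is that the sign of a linear form cannot be factorized so as to separate its first and last influential variables. We then treat any number of regimes. There we obtain an exact criterion for uniqueness and, for generic coefficients and atomless innovations supported on an interval, a description of all stationary solutions. Finally, we show that a finite test for uniqueness, which exists for two regimes, cannot exist for three.

Several tools come from the theory of random maps. Stationary solutions that are uniform on a finite backward limit set are constructed by Moyal \cite{Moyal}. Yano \cite{Yano} showed that a mixing finite chain driven by i.i.d.\ maps is a function of those maps exactly when they synchronize; see also Grimmett and Holmes \cite{GH}. The comparison of two minimal images that differ in one point is an idea of Trahtman \cite{Trahtman}. In a TMA model the maps are dependent, and for a delay $d>1$ they drive $d$ interlaced recursions with the same noise.

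Section \ref{s2} treats two regimes, Section \ref{s3} several regimes, and Section \ref{s4} mixing and the autocorrelation function (ACF). Section \ref{s5} contains closing remarks. The proofs are collected in the Appendix.

\section{Stationarity and ergodicity of two-regime TMA$(q)$ models}\label{s2}

Let $e=\{e_n\}_{n\in\ZZ}$ be i.i.d.\ with an arbitrary law $\nu$ on $\mathbb R$, and let $d\ge1$. Consider
\begin{equation}\label{tma}
y_n=\begin{cases}
b_n:=\mu_1+e_n+\sum_{i=1}^q\phi_ie_{n-i},&\text{if } y_{n-d}\le r,\\[2pt]
a_n:=\mu_2+e_n+\sum_{i=1}^q\psi_ie_{n-i},&\text{if } y_{n-d}>r.
\end{cases}
\end{equation}
We allow $q=\infty$, in which case both series are assumed to converge a.s. As in \cite{LLT}, put
\[
U_n=\ind(a_n\le r),\qquad W_n=\ind(b_n\le r)-\ind(a_n\le r).
\]

A \emph{solution} is a sequence $\{y_n\}_{n\in\ZZ}$, defined together with $e$ on some probability space, that satisfies the model a.s. Its \emph{law} is that of $\{(y_n,e_n)\}$. The words \emph{stationary} (always strictly), \emph{ergodic} and \emph{mixing} refer to this joint process. \emph{Pathwise uniqueness} means that any two solutions with the same innovations agree a.s. We do not assume that solutions are causal.

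\begin{theorem}\label{t1}
For any $1\le q\le\infty$, $d\ge1$ and $\nu$, exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] $\PP(W_0=0)>0$. Then pathwise uniqueness holds. The solution is stationary and mixing, and equals
\[
y_n=a_n+(b_n-a_n)\sum_{j\ge1}U_{n-jd}\prod_{i=1}^{j-1}W_{n-id}.
\]
\item[(ii)] $W_0$ takes only the values $1$ and $-1$, each with positive probability. Then there is exactly one stationary law, and it is mixing. It is given by
\begin{equation}\label{sol}
y_n=a_n+(b_n-a_n)\frac{1+s_{n-d}}2,\qquad s_n=W_ns_{n-d},
\end{equation}
where $(s_0,\dots,s_{1-d})$ is uniform on $\{-1,1\}^d$ and independent of $e$. In particular, no stationary solution is a function of $e$.
\item[(iii)] $W_0=w$ a.s., where $w=1$ or $w=-1$. Then the ergodic stationary laws are given by \eqref{sol}, with $(s_0,\dots,s_{1-d})$ independent of $e$ and uniform on one cycle of the permutation $(x_1,\dots,x_d)\mapsto(wx_d,x_1,\dots,x_{d-1})$ of $\{-1,1\}^d$. With $\varphi$ denoting Euler's function, their number is
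\[
\frac1d\sum_{j\mid d}\varphi(j)2^{d/j}\quad\text{if }w=1,\qquad
\frac1{2d}\sum_{j\mid d,\ j\text{ odd}}\varphi(j)2^{d/j}\quad\text{if }w=-1 .
\]
\end{enumerate}
Consequently, model \eqref{tma} has a unique stationary law, necessarily ergodic, if and only if
\begin{equation}\label{crit}
\PP(b_0\le r<a_0)<1\qquad\text{and, when }d\ge3,\qquad \PP(a_0\le r<b_0)<1 .
\end{equation}
\end{theorem}

For $q<\infty$, case (i) is Theorem 2.1 of \cite{LLT}. Thus their hypothesis characterizes pathwise uniqueness, while \eqref{crit} characterizes uniqueness in law. Condition \eqref{crit} can be read off from the coefficients. For instance, if $q<\infty$ and $\nu$ is atomless with finite endpoints $\underline e<\overline e$, its first part fails exactly when
\[
\mu_1+\overline e+\sum_{i=1}^q\max(\phi_i\underline e,\phi_i\overline e)\ \le\ r\ \le\
\mu_2+\underline e+\sum_{i=1}^q\min(\psi_i\underline e,\psi_i\overline e).
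\]
When the endpoints are atoms, the second inequality becomes strict.

\begin{ex}\label{ex1}
Let $\nu$ be carried by $[-2,-1]\cup[1,2]$ and charge both intervals. Take
\[
r=0,\qquad b_n=e_n-3e_{n-1},\qquad a_n=e_n+3e_{n-1}.
\]
Then $W_n=\operatorname{sgn}(e_{n-1})$, and this remains true under small changes of all the parameters. So case (ii) occurs on an open set.
\end{ex}

\begin{ex}
Linearity of the regimes is essential in case (ii). Let $e_n=\pm1$ be symmetric, $d=1$ and $r=0$, and replace the regimes by $b_n=e_n-3e_{n-1}e_{n-2}$ and $a_n=e_n+3e_{n-1}e_{n-2}$. Then $W_n=e_{n-1}e_{n-2}$ is again a random sign. However, $s_n=e_{n-1}$ and $s_n=-e_{n-1}$ give two different ergodic solutions.
\end{ex}

\section{Stationarity and ergodicity of multiple-regime models}\label{s3}

From now on $q<\infty$. Let $-\infty=r_0<r_1<\dots<r_k=\infty$ and $K=\{1,\dots,k\}$, and consider
\begin{equation}\label{mtma}
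y_n=\ell_n(j):=\mu_j+e_n+\sum_{i=1}^q\phi_{ji}e_{n-i},\qquad\text{if } r_{j-1}<y_{n-d}\le r_j,\quad j\in K .
\end{equation}
Write $J_n$ for the index of the regime containing $y_n$, and $F_n(j)$ for the index of the regime containing $\ell_n(j)$. Solving \eqref{mtma} is the same as solving
\begin{equation}\label{rec}
J_n=F_n(J_{n-d}),\qquad n\in\ZZ .
\end{equation}

We use two quantities. The \emph{rank} of a map is the size of its image. Let $\kappa$ be the least rank that some composition $F_{nd}\circ\dots\circ F_{2d}\circ F_d$, $n\ge1$, takes with positive probability. Let $\tau_m$ be the expected number of $m$-periodic solutions of \eqref{rec} when the innovations are replaced by the $m$-periodic extension of $e_1,\dots,e_m$.

\begin{theorem}\label{t2}
For any $k$, $q$, $d$ and $\nu$, the following statements hold.
\begin{enumerate}
\item[(i)] A stationary solution exists. Every stationary solution is causal, that is, $e_{n+1}$ is independent of $\{(y_j,e_j):j\le n\}$. Pathwise uniqueness holds if and only if $\kappa=1$.
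\item[(ii)] The stationary laws are the mixtures of $N$ ergodic laws, where
\[
1\le N\le\frac1d\sum_{t=1}^d\kappa^{\gcd(t,d)} .
\]
The upper bound is attained for every $\kappa$ and $d$.
\item[(iii)] The ergodic laws have periods $p_1,\dots,p_N\ge1$, and for some $\rho\in(0,1)$,
\[
\tau_m=\sum_{c:\ p_c\mid m}p_c+O(\rho^m).
\]
Hence $n^{-1}\sum_{m=1}^n\tau_m\to N$, and the stationary law is unique if and only if this limit is $1$.
\end{enumerate}
\end{theorem}

The periods are those of a Markov chain defined in the proof. We claim no novelty for existence or for the sufficiency of $\kappa=1$; compare \cite{LS,Li,Moyal,Yano}.

The next theorem shows that, when the support of $\nu$ has no gaps, the only randomness not supplied by the innovations is generically a periodic phase.

\begin{theorem}\label{t3}
Suppose that $\nu$ is atomless and its support is an interval. Suppose also that the affine functions $\ell_0(j)-r_i$, $j\in K$, $1\le i<k$, of $(e_0,\dots,e_{-q})$ are distinct. Then there are a set $I$ with $\kappa$ elements, a permutation $\sigma$ of $I$, and a measurable map $G$, injective in its first argument, such that the stationary solutions are exactly
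\[
J_n=G(L_n;e_n,e_{n-1},\dots),\qquad L_n=\sigma(L_{n-d}),
\]
with $\{L_n\}$ stationary and independent of $e$. The stationary law is unique if and only if $\kappa=1$, or $\sigma$ is a single cycle and either $d=1$ or $\kappa=d=2$. It is unique and mixing if and only if $\kappa=1$.
\end{theorem}

The second hypothesis holds whenever the vectors $(\phi_{j1},\dots,\phi_{jq})$ are distinct. Example \ref{ex1} shows that the interval hypothesis cannot be dropped.

Unlike \eqref{crit}, the criterion of Theorem \ref{t2} involves a limit. This cannot be avoided.

\begin{theorem}\label{t4}
Let $d=1$. In each of the following settings there is a fixed order $q$ for which no algorithm decides, from rational coefficients and thresholds, whether \eqref{mtma} has a unique stationary law:
\begin{enumerate}
\item[(i)] $k=3$, and $\nu$ is the equal mixture of the point masses at $0$ and $20$ and the uniform law on $[1,2]$;
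\item[(ii)] $k$ is a suitable fixed integer, and $\nu$ is uniform on $[1,2]$.
\end{enumerate}
The same is true of pathwise uniqueness.
\end{theorem}

For $k=2$ and either law, \eqref{crit} decides uniqueness in law by finitely many comparisons. The number three in (i) is therefore the least possible.

\section{Mixing and the ACF of TMA$(q)$ models}\label{s4}

\begin{theorem}\label{t5}
An ergodic stationary solution of \eqref{mtma} is mixing if and only if its period is $1$. In that case there are $C<\infty$ and $\rho\in(0,1)$ such that
\begin{equation}\label{phi}
|\PP(A\cap B)-\PP(A)\PP(B)|\le C\rho^n\,\PP(A)
\end{equation}
for all $A\in\sigma(y_j:j\le0)$ and $B\in\sigma(y_j:j\ge n)$. If also $\EE e_0^2<\infty$, the autocovariances decay exponentially.
\end{theorem}

For $q<\infty$ this covers cases (i) and (ii) of Theorem \ref{t1}. It extends Theorem 3.2 of \cite{LLT} from two-dimensional distribution functions to arbitrary events, and it needs no density.

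\begin{ex}
In Example \ref{ex1}, let $d=1$ and let $e_n=\pm1$ have mean $\eta\in(-1,1)$. Then $y_n=e_n-3s_n$ and $s_n=e_{n-1}s_{n-1}$. Each $s_n$ is symmetric and independent of $e$, so the ACF at lag $n\ge1$ is $9\eta^n/(10-\eta^2)$. Hence $\rho$ cannot be chosen uniformly in $\nu$.
\end{ex}

\section{Concluding remarks}\label{s5}

With two regimes, feedback can destroy uniqueness in law or mixing only by making the sequence of regimes deterministic. With more regimes, the ergodic laws remain finite in number, and for a given delay that number has a sharp bound. Deciding whether it equals one is impossible in general. Theorem \ref{t4} uses atoms to reach three regimes, and more regimes to avoid atoms. We do not know whether the problem is undecidable for three regimes and innovations with a density.

\appendix
\section{Proofs of theorems}

Throughout, $T$ denotes the shift of $e$. It is mixing, so all its nonzero powers are ergodic. To \emph{resample} a coordinate is to replace it by an independent copy. A coordinate is \emph{influential} for a function if resampling it changes the function with positive probability.

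\subsection{Proof of Theorem \ref{t1}}

We first prove the non-factorization property. Below, $x,x',\tilde x,\tilde x'$ and the coordinates of $z$ are independent with law $\nu$. The vector $z$ may be empty.

\begin{lemma}\label{lem}
Let the support of $\nu$ have diameter $D\in(0,\infty)$. Let $f(x,z,x')$ equal $1$ if $cx+\langle\gamma,z\rangle+c'x'>\theta$, and $-1$ otherwise. If $x$ and $x'$ are both influential for $f$, then
\[
\Delta:=f(x,z,x')\,f(\tilde x,z,x')\,f(x,z,\tilde x')\,f(\tilde x,z,\tilde x')
\]
equals $-1$ with positive probability.
\end{lemma}

\begin{proof}
Suppose that $\Delta=1$ a.s. By Fubini's theorem, for almost every $z$ we have $f(x,z,x')=g(x)g'(x')$ a.e., where $g$ and $g'$ take values $\pm1$ and depend on $z$.

One of $g,g'$ is a.e.\ constant. Otherwise, choose typical points with $g(x_\pm)=\pm1$ and $g'(x'_\pm)=\pm1$. The linear form exceeds $\theta$ at $(x_+,x'_+)$ and $(x_-,x'_-)$, and is at most $\theta$ at $(x_+,x'_-)$ and $(x_-,x'_+)$. This is impossible, because the two pairs of values have the same sum.

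Since $x$ is influential, there is a $z$ for which $g$ is not constant, and we may then take $g'=1$. Subtracting the inequalities that define $f$ gives
\begin{equation}\label{strict}
c(x_+-x_-)>|c'|\,|x'-\tilde x'|
\end{equation}
for almost all $x_+\in\{g=1\}$, $x_-\in\{g=-1\}$, $x'$ and $\tilde x'$. Hence $c\neq0$ and $|c|\,|x_+-x_-|\ge|c'|D$.

Suppose that $|c|\le|c'|$. Then $|x_+-x_-|=D$ for almost all such pairs, so both endpoints of the support are atoms. Taking these for $x'$ and $\tilde x'$ in \eqref{strict} gives $|c|>|c'|$, a contradiction. Therefore $|c|>|c'|$. Since $x'$ is also influential, the same argument gives $|c'|>|c|$, which is absurd.
\end{proof}

Model \eqref{tma} is equivalent to the recursion
\[
\ind(y_n\le r)=U_n+W_n\ind(y_{n-d}\le r).
\]
If $|W_0|=1$ a.s., then $U_n=(1-W_n)/2$. In terms of $s_n=2\cdot\ind(y_n\le r)-1$, the model then becomes \eqref{sol}.

\medskip\noindent\emph{Case} (i). By ergodicity of $T^d$, a.s.\ for each $n$ there are infinitely many $j\ge1$ with $W_{n-jd}=0$. Running the recursion from any such time gives the stated series, which terminates. So there is exactly one solution. It is a shift-equivariant function of $e$, hence stationary and mixing.

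\medskip\noindent\emph{Case} (ii), \emph{Step 1: reduction to finitely many innovations.}
We have $\ind(a_0\le r)+\ind(b_0\le r)=1$ a.s., and both indicators are non-increasing in $e_0$. So resampling $e_0$ changes neither. With $A=a_0-e_0$, it follows that $\PP(e_0\le r-A\mid A)=U_0$ a.s. Since $U_0$ takes both values, $\nu$ has finite endpoints $\underline e<\overline e$, and a.s.
\[
A\le r-\overline e\ \text{ on }\{U_0=1\},\qquad A\ge r-\underline e\ \text{ on }\{U_0=0\}.
\]
Resampling $e_{-i}$ moves $A$ by at most $|\psi_i|(\overline e-\underline e)$. Thus $e_{-i}$ can be influential for $U_0$ only if $|\psi_i|\ge1$. When $q=\infty$, convergence of the series forces $\psi_i\to0$. So in all cases only finitely many coordinates are influential.

A bounded function of independent variables is a.s.\ a function of its influential coordinates. Indeed, adding finitely many other coordinates to the conditioning does not change its conditional expectation, and martingale convergence applies. Let $u\le v$ be the least and greatest influential lags, and put $m=v-u$. Freezing the coordinates outside this range at typical values, we find $\theta$ such that a.s.
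\[
W_n=1\quad\Longleftrightarrow\quad\sum_{i=u}^v\psi_ie_{n-i}>\theta .
\]
We call $[n-v,n-u]$ the \emph{window} of $W_n$.

\medskip\noindent\emph{Step 2: decay of products.}
For a finite set $B\subset\ZZ$, put $W_B=\prod_{n\in B}W_n$. We claim that there are $C<\infty$ and $\rho<1$ with the following property. If $V$ is an interval of integers, and $B$ contains all members of $V$ in some residue class modulo $d$, then
\begin{equation}\label{decay}
\bigl|\EE[W_B\mid e_j,\ j\notin V]\bigr|\le C\rho^{|V|}.
\end{equation}

Choose $n_1<\dots<n_M$ in $B$, spaced $(2m+1)d$ apart, with windows inside $V$. We can take $M\ge|V|/((2m+1)d)-O(1)$. If $m=0$, the $W_n$ are independent, and the left side of \eqref{decay} is at most $|\EE W_0|^M$, where $|\EE W_0|<1$.

Let $m\ge1$. Condition on all innovations except the $M$ pairs $(e_{n_i-u},e_{n_i-v})$. No window meets two of these pairs, and only the window of $W_{n_i}$ contains both members of the $i$th pair. So the conditional expectation of $W_B$ is, up to sign, a product of $M$ terms of the form
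\[
\iint f(x,z_i,x')\,g_i(x)\,g_i'(x')\,\nu(\mathrm dx)\,\nu(\mathrm dx').
\]
Here $f$ is the threshold function of Step 1, $z_i$ is the vector of innovations strictly between the two members of the $i$th pair, and $|g_i|=|g_i'|=1$. Two applications of the Cauchy--Schwarz inequality bound the fourth power of this term by $\beta(z_i)$, where $\beta(z)=\EE[\Delta\mid z]\in[0,1]$. By Lemma \ref{lem}, $\EE\beta(z)^{1/4}<1$. The $z_i$ are i.i.d.\ and involve only coordinates in $V$. Hence the left side of \eqref{decay} is at most $(\EE\beta(z)^{1/4})^M$, which proves the claim.

\medskip\noindent\emph{Step 3: existence and uniqueness.}
Given $e$, the recursion $s_n=W_ns_{n-d}$ has $2^d$ solutions, indexed by $(s_0,\dots,s_{1-d})$. Choosing one uniformly commutes with the shift, so the law described in the theorem is stationary.

Now take any stationary solution. For $R\subset\{1-d,\dots,0\}$, put $\chi_R(n)=\prod_{i\in R}s_{n+i}$. Let $R\ne\emptyset$ and $h(e)=\EE[\chi_R(0)\mid e]$. If $n$ is a positive multiple of $d$, then $\chi_R(n)=\chi_R(0)W_B$, where $B=\{i+jd:i\in R,\ 1\le j\le n/d\}$. Stationarity gives $h(T^ne)=h(e)W_B$, so
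\[
\EE h(e)^2=\EE[h(e)\,h(T^ne)\,W_B].
\]
Approximate $h$ in $L^2$ by a bounded function of $e_{-L},\dots,e_L$, and apply \eqref{decay} with $V=(L,n-L)$. Letting $n\to\infty$ and then improving the approximation gives $h=0$. As this holds for every nonempty $R$, the vector $(s_0,\dots,s_{1-d})$ is uniform and independent of $e$. This determines the law.

\medskip\noindent\emph{Step 4: mixing.}
The variables $h(e)\chi_R(0)$, with $h$ bounded and depending on finitely many coordinates, span a dense subspace of $L^2$. For $n\ge d$ we can write $\chi_{R'}(n)=\chi_{R''}(0)W_B$, with $R''$ and $B$ depending on $n$. Then
\[
\EE[h(e)\chi_R(0)\,h'(T^ne)\chi_{R'}(n)]=\ind(R=R'')\,\EE[h(e)\,h'(T^ne)\,W_B].
\]
If $R'\ne\emptyset$, then $B$ contains a full residue class of $[1,n-d]$, and this tends to $0$ by \eqref{decay}. If $R'=\emptyset$, then $R''=B=\emptyset$, and it tends to $\ind(R=\emptyset)\,\EE h\,\EE h'$. In both cases the limit is the product of the means.

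\medskip\noindent\emph{Case} (iii). Here $\{s_n\}$ is $2d$-periodic. For a stationary solution, the conditional law of $(s_0,\dots,s_{1-d})$ given $e$ is therefore $T^{2d}$-invariant, and hence constant. So the stationary laws correspond to the distributions on $\{-1,1\}^d$ that are invariant under the stated permutation. The extreme ones are uniform on a cycle. The numbers of cycles are the classical counts for the pure and complemented cycling registers \cite{Golomb}.

For $w=1$ there are two fixed points. For $w=-1$ there is a single cycle when $d\le2$. When $d\ge3$ there are several, since each has length at most $2d<2^d$. Finally, $W_0=1$ means $b_0\le r<a_0$, and $W_0=-1$ means $a_0\le r<b_0$. This gives \eqref{crit}. \qed

\subsection{Proof of Theorem \ref{t2}}

(i) Put
\[
I_n=\bigcap_{l\ge0}F_n\circ F_{n-d}\circ\dots\circ F_{n-ld}(K).
\]
Almost surely no composition along a residue class has rank below $\kappa$. By ergodicity of $T^d$, compositions of rank $\kappa$ occur arbitrarily far in the past of every class. Hence $|I_n|=\kappa$. The sets being intersected decrease and stabilize, so $F_n$ maps $I_{n-d}$ onto $I_n$, and therefore bijectively.

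Every solution has $J_n\in I_n$. Thus \eqref{rec} has exactly $\kappa^d$ solutions for almost every $e$, indexed by
\[
X_0\in I_0\times\dots\times I_{1-d},\qquad\text{where }X_n=(J_n,\dots,J_{n-d+1}).
\]
Choosing one uniformly gives a stationary solution. Pathwise uniqueness holds exactly when $\kappa=1$.

For causality, take any stationary solution. Let $\eta_n$ be a fixed bounded function of $(J_j,e_j)_{n-L\le j\le n}$, and let $f$ be bounded with $\EE f(e_0)=0$. For $x\in K^d$ and $n\ge L$, let $\eta_n^x$ be the same function evaluated along the path started from $X_0=x$. The variables $\eta_n^xf(e_{n+1})$ are bounded martingale differences for the filtration of $e$, so their averages tend to $0$ a.s. There are finitely many $x$, so the averages of $\eta_nf(e_{n+1})$ also tend to $0$ a.s. Stationarity and bounded convergence give $\EE[\eta_0f(e_1)]=0$, which is causality.

\medskip
(iii) By causality, the stationary laws correspond to the invariant distributions of the Markov chain
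\[
Z_n=(e_n,\dots,e_{n-q+1},X_n).
\]
Let $P$ be its kernel, and let $\lambda$ be the product of $\nu^{\otimes q}$ and counting measure on $K^d$. Then $P^q(z,\mathrm dz')=p(z,z')\lambda(\mathrm dz')$, where $p(z,z')$ is the indicator that feeding the $q$ innovations of $z'$ into the state $z$ produces $z'$. So $P^q(z,\cdot)\le\lambda$ for all $z$, which implies Doeblin's condition.

We use Doeblin's theorem \cite[Chapter V, Section 5]{Doob}, which states the following. The invariant distributions are the mixtures of finitely many ergodic ones $\pi_1,\dots,\pi_N$. Each $\pi_c$ is the average of distributions $\pi_{c,a}$, $a\in\ZZ/p_c\ZZ$, which are carried by disjoint cyclic classes $C_{c,a}$ and satisfy $\pi_{c,a}P=\pi_{c,a+1}$. Moreover, there are measurable functions $h_{c,a}\ge0$, with sum $1$ and with $h_{c,a}=1$ on $C_{c,a}$, such that
\begin{equation}\label{doeblin}
\sup_z\Bigl\|P^n(z,\cdot)-\sum_{c,a}h_{c,a}(z)\,\pi_{c,a+n}\Bigr\|_{\mathrm{TV}}=O(\rho^n)
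\end{equation}
for some $\rho<1$.

Let $m\ge q$. An $m$-periodic solution is the same thing as a state $z$ whose innovations are $(e_m,\dots,e_{m-q+1})$ and which returns to itself when fed $e_1,\dots,e_m$. Hence
\[
\tau_m=\int\lambda(\mathrm dz)\int P^{m-q}(z,\mathrm dz')\,p(z',z).
\]
Insert \eqref{doeblin}, and note that $\int\pi_{c,a+m-q}(\mathrm dz')\,p(z',\cdot)$ is the $\lambda$-density of $\pi_{c,a+m}$. Since $\lambda$ is finite and $p\le1$,
\[
\tau_m=\sum_{c,a}\int h_{c,a}\,\mathrm d\pi_{c,a+m}+O(\rho^m)=\sum_{c:\ p_c\mid m}p_c+O(\rho^m).
\]

\medskip
(ii) Only the bound remains. The ergodic laws are carried by disjoint shift-invariant sets $E_1,\dots,E_N$ of pairs $(J,e)$. Let $V_c(e)\subset I_0\times\dots\times I_{1-d}$ consist of the values of $X_0$ whose path lies in $E_c$. Almost surely these sets are nonempty and disjoint.

The list $\Pi(e)=(I_0,\dots,I_{1-d},V_1,\dots,V_N)$ takes finitely many values. As $T$ is mixing, there is a positive $n\equiv1\pmod d$ with $\PP(\Pi(T^ne)=\Pi(e))>0$. For a typical $e$ in this event, $g:X_0\mapsto X_n$ is a permutation of $I_0\times\dots\times I_{1-d}$ that preserves every $V_c$. So $N$ is at most the number of cycles of $g$.

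Coordinate $i$ of $g^t(x)$ depends only on coordinate $i-t$ of $x$, with indices taken modulo $d$. A fixed point of $g^t$ is therefore determined by $\gcd(t,d)$ coordinates, and there are at most $\kappa^{\gcd(t,d)}$ fixed points. Burnside's lemma gives the bound.

For equality, take $k=\kappa$, $\nu$ uniform on $[-1,1]$, $\phi_{ji}=0$, $\mu_j=3j$, and $r_j=3j+3/2$ for $1\le j<k$. Every $F_n$ is then the identity, and each cycle of the rotation of $K^d$ gives an ergodic law. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $S$ be the interior of the support of $\nu$. A word $x\in S^n$, read as a block of innovations, determines $F_t$ for $q<t\le n$. Call it \emph{regular} if none of the corresponding $\ell_t(j)$ equals a threshold. Since $\nu$ is atomless, almost every word is regular. The maps $F_t$ are constant on a neighbourhood of a regular word, and that neighbourhood has positive probability. So within a regular word every composition along a residue class has rank at least $\kappa$.

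Choose $l$ with $ld>q$ and an open box $B\subset S^{ld}$ of regular words, on which some composition $\Phi=F_{ld}\circ F_{(l-1)d}\circ\cdots$ is one fixed map of rank $\kappa$. Let $I=\Phi(K)$. For $n\ge l$, consider words $wxw'$ in the open convex set
\[
\Omega_n=B\times S^{(n-l)d}\times B .
\]
Follow the $n$ maps along the residue class from the end of $w$ to the end of $w'$. Their composition sends $I$ into $I$. For a regular word it permutes $I$, since otherwise composing with $\Phi$ would give a rank below $\kappa$.

We claim that this permutation is the same for all regular words in $\Omega_n$. The hyperplanes $\{\ell_t(j)=r_i\}$ are distinct. For equal $t$ this is the hypothesis, and for different $t$ they involve different last coordinates. Hence any two regular words are joined in $\Omega_n$ by a path that crosses the hyperplanes one at a time. At a crossing, a single value $F_t(j)$ changes. The $\kappa$ trajectories issued from $I$ occupy distinct regimes at each time, so at least $\kappa-1$ of them are unaffected. Two permutations of $I$ that agree at $\kappa-1$ points are equal, and the claim follows.

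Call this permutation $\sigma_n$. Regular words of the form $wxw'x'w''$ show that $\sigma_{n+n'}=\sigma_{n'}\sigma_n$ for $n,n'\ge l$. So the $\sigma_n$ commute, and $\sigma_{n+1}\sigma_l=\sigma_n\sigma_{l+1}$. Thus $\sigma_{n+1}=\sigma\sigma_n$, where $\sigma=\sigma_{l+1}\sigma_l^{-1}$.

By Fubini's theorem we can fix $w^*\in B$ such that a.s.\ all the words $(e_m,\dots,e_n)w^*$ are regular. For $j\in I_n$, let $\Lambda_n(j)\in I$ be the regime reached at time $n+ld$ from regime $j$ at time $n$, when the innovations after time $n$ are replaced by $w^*$. Almost surely a block from $B$ ends at some time $m=n-td$ with $t\ge1$. Then $I_m=I$, and on $I$ we have
\[
\Lambda_n\circ F_n\circ\dots\circ F_{m+d}=\sigma_{t+l},\qquad
\Lambda_{n-d}\circ F_{n-d}\circ\dots\circ F_{m+d}=\sigma_{t+l-1}.
\]
Hence $\Lambda_n:I_n\to I$ is a bijection, and $\Lambda_n\circ F_n=\sigma\circ\Lambda_{n-d}$ on $I_{n-d}$. So $\{J_n\}$ solves \eqref{rec} exactly when $L_n=\Lambda_n(J_n)$ satisfies $L_n=\sigma(L_{n-d})$. Take $G=\Lambda_n^{-1}$, which is a fixed function of $e_n,e_{n-1},\dots$. The sequence $\{L_n\}$ is periodic, so for a stationary solution it is independent of $e$, as in case (iii) of Theorem \ref{t1}.

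The ergodic laws therefore correspond to the cycles of $(x_1,\dots,x_d)\mapsto(\sigma x_d,x_1,\dots,x_{d-1})$ on $I^d$. If there is only one cycle, then $\sigma$ is a single cycle and $\kappa^d\le\kappa d$. This leaves exactly the listed cases, and each of them does give one cycle. If $\kappa>1$ and the law is unique, then $\{L_n\}$ is periodic and non-constant, so the solution is not mixing. If $\kappa=1$, the solution is a shift-equivariant function of $e$, so it is mixing. \qed

\subsection{Proof of Theorem \ref{t4}}

A two-counter machine has finitely many states. In each non-halting state it either increments a counter, or tests a counter and decrements it if it is positive. It then moves to a state determined by the branch taken. By Minsky \cite[Chapter 14]{Minsky}, there is a fixed machine $\mathcal M$ for which it is undecidable, given an integer $a\ge0$, whether $\mathcal M$ halts from the counter values $(a,0)$.

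From $a$ we compute a model of fixed size. It has $\kappa=1$ if $\mathcal M$ halts, and at least two stationary laws otherwise. By Theorem \ref{t2}(i), this proves both assertions.

\medskip\noindent\emph{Step 1: encoding by polyhedra.}
Assign to the states $\mathsf s$ disjoint closed rational intervals $Z_{\mathsf s}\subset[1,2]$ of positive length, with $[3/2,2]$ for the halting state. Write points of $\mathbb R^4$ as $x=(z,1+u_1,1+u_2,1+\delta)$. We define polyhedra $P_1,\dots,P_m$ of pairs $(x,x')$, all of which require $x'\in[1,2]^4$. The first also requires
\[
z\le\tfrac12,\quad z'\in Z_{\mathrm{start}},\quad\delta'\le2^{-a-5},\quad|u_1'-2^{-a-1}|\le\delta',\quad|u_2'-\tfrac12|\le\delta'.
\]
There is one further polyhedron for each branch $\mathsf s\to\mathsf s'$ of each instruction. It requires
\[
z\in Z_{\mathsf s},\quad z'\in Z_{\mathsf s'},\quad\delta'\le\delta/4,\quad|u_i'-\alpha_iu_i|\le\delta'\quad(i=1,2),
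\]
where $\alpha_i$ is $1/2$, $1$ or $2$ according as counter $i$ increases, is unchanged or decreases. For a test of counter $i$, it also requires $u_i\ge3/8$ on the zero branch and $u_i\le3/8$ on the other.

A \emph{chain} is a finite sequence $x^{(-1)}=0,x^{(0)},x^{(1)},\dots$ whose consecutive pairs lie in $\bigcup_iP_i$. It is \emph{halting} if its last term has $z\ge3/2$. The first pair of a chain must use $P_1$, and no later pair can.

Every chain follows the computation of $\mathcal M$. Indeed, suppose that it does so up to step $t$, and let $n_i$ be the counter values at that step. Put $\bar u_i^{(t)}=2^{-n_i-1}\ge2^{-a-t-1}$. Since $\delta^{(t)}\le4^{-t}2^{-a-5}$, induction gives
\[
\bigl|u_i^{(t)}/\bar u_i^{(t)}-1\bigr|\le\sum_{j=0}^t2^{-j-4}<\tfrac18 .
\]
So $u_i^{(t)}>7/16$ if $n_i=0$, and $u_i^{(t)}<9/32$ otherwise. The next branch is therefore the correct one. Thus a halting chain exists only if $\mathcal M$ halts.

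Conversely, suppose that $\mathcal M$ halts. Take $u_i^{(t)}=\bar u_i^{(t)}$, $\delta^{(t)}=8^{-t}2^{-a-6}$, and $z^{(t)}$ the midpoint of the appropriate interval. All the required inequalities are then strict, so the halting chains contain a nonempty open set.

\medskip\noindent\emph{Step 2: one system of inequalities.}
Steps 2--4 prove (i). Let $\Gamma=\{0\}\cup[1,2]$. Append coordinates $\xi_1,\dots,\xi_m$ to $x$, so that $x\in\Gamma^D$ with $D=4+m$ and $x_1=z$. Replace each inequality $g\ge0$ of $P_i$ by $g+C\xi_i'\ge0$, where $C$ bounds every $|g|$ on $[0,2]^8$. Add the inequality $\sum_i\xi_i'\le m-1/2$. We obtain a single system
\begin{equation}\label{sys}
g_j(x,x')=\gamma_j+\sum_{i=1}^D(\gamma_{ji}x_i+\gamma'_{ji}x_i')\ge0,\qquad1\le j\le H,
\end{equation}
with $D$ and $H$ independent of $a$.

The added inequality forces some $\xi_i'$ to vanish, so \eqref{sys} puts the original coordinates in some $P_i$. Conversely, a pair in $P_i$ satisfies \eqref{sys} if $\xi'_i=0$ and the other $\xi'_j$ lie in $[1,1+1/(2m)]$. This choice has positive probability under $\nu$.

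\medskip\noindent\emph{Step 3: one linear form.}
Put $L=3^{D+H+1}$, $q=2L$ and $l_j=3^{D+j}$. Let
\[
t_n=\tfrac12+\sum_{i=1}^qc_ie_{n-i},
\]
where all coefficients vanish except the following, for $1\le i\le D$ and $1\le j\le H$:
\begin{gather*}
c_L=1,\qquad c_{L-3}=\eps,\qquad c_1=\eps,\qquad c_{L+1}=-\tfrac1{40}-\eps,\qquad c_{3^i}=\tfrac1{10},\\
c_{l_j}=-\tfrac1{40}+\tfrac{\eps\gamma_j}{20},\qquad c_{l_j-3^i}=\eps\gamma'_{ji},\qquad c_{L+l_j-3^i}=\eps\gamma_{ji}.
\end{gather*}

Call a stretch of innovations \emph{well formed} if $e_{hL}=20$ (the markers), $e_{hL+3^i}=:x_i^{(h)}\in\Gamma$ for $1\le i\le D$ (the data), and all other entries are $0$. Let $n=hL+p$ with $0\le p<L$. Suppose that the preceding $q$ innovations are well formed, except that $e_{n-1}$ is arbitrary when $p=1$. For a small computable rational $\eps>0$, we claim that
\begin{equation}\label{table}
\begin{cases}
t_n=\tfrac{41}2+\eps x_1^{(h-1)},&p=0,\\
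t_n=\eps(e_{n-1}-20),&p=1,\\
t_n=\eps\,g_j(x^{(h-1)},x^{(h)}),&p=l_j,\\
2<t_n<5,&p=3^i,\ 1\le i\le D,\\
0<t_n<1,&\text{otherwise}.
\end{cases}
\end{equation}

The markers lie at lags congruent to $p$ modulo $L$, and the data at lags congruent to $p-3^i$. The numbers
\[
0,\qquad 3^b\ \ (0\le b\le D+H),\qquad l_j-3^i,\qquad L-3^i,\qquad L+1-3^i
\]
lie in $[0,L)$ and are distinct, by uniqueness of balanced ternary expansions. Direct substitution now gives the first three lines.

For the other values of $p$, set $\eps=0$ first. The markers and the lag $L$ together contribute a number in $[2,4]$ if $p=3^i$, and $0$ otherwise. The remaining nonzero coefficients have size at most $1/10$, and there is one in each residue class $3^b$. Such a coefficient meets a datum only if $p=3^b+3^i$, which holds for at most two pairs $(b,i)$. These terms contribute at most $2/5$ in absolute value. So $t_n$ lies in $[2.1,4.9]$ or in $[0.1,0.9]$, respectively. The last two lines follow for small $\eps$. We also take $\eps<1$ so small that $|\eps g_j|<1$ on $[0,2]^{2D}$.

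\medskip\noindent\emph{Step 4: the three regimes.}
Let $w_i=20$ for $i=L-1$ and $i=2L-1$, and $w_i=0$ otherwise. Take $r_1=-41/2-3\eps/2$, $r_2=0$, and
\[
\ell_n(1)=e_n+r_1-20,\qquad\ell_n(2)=e_n-t_n,\qquad\ell_n(3)=e_n+\sum_{i=1}^q|e_{n-i}-w_i| .
\]
The last expression is affine, because the innovations lie in $[0,20]$. Regime 1 is absorbing. Regime 3 is left only for regime 2, and this happens exactly when $e_n=0$ and $e_{n-i}=w_i$ for all $i$. Label such a time $-1$. The preceding innovations are then well formed, with $x^{(-1)}=0$.

Now use \eqref{table} inductively while the path stays in regime 2.
\begin{itemize}
\item At $p=0$, the path enters regime 1 if $e_n=0$ and $x_1^{(h-1)}\ge3/2$. Otherwise it stays.
\item At $p=1$, it stays exactly when $e_{n-1}=20$ and $e_n=0$.
\item At $p=l_j$, it stays exactly when $e_n=0$ and $g_j(x^{(h-1)},x^{(h)})\ge0$.
\item At $p=3^i$ with $1\le i\le D$, it stays exactly when $e_n\in\Gamma$.
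\item At any other $p$, it stays exactly when $e_n=0$.
\end{itemize}
In the last four cases the only exit is to regime 3. Hence a path can pass from regime 3 to regime 1 only by reading a halting chain.

Suppose that $\mathcal M$ does not halt. Paths started in regime 3 then never enter regime 1. Letting the starting time tend to $-\infty$ along a subsequence, we obtain a two-sided path that avoids regime 1. Choosing uniformly among the finitely many such paths gives a stationary solution. The path $J_n\equiv1$ gives another, with a different law.

Suppose that $\mathcal M$ halts. The word consisting of $q$ zeros followed by $20$ puts every path in regime 1 or 3. Continue with the word $w_q,\dots,w_1,0$, stopping as soon as regime 3 is left. Then supply a halting chain in well-formed blocks, followed by a zero. By Steps 1 and 2 this has positive probability, and it sends every path to regime 1. So $\kappa=1$, which proves (i).

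\medskip\noindent\emph{Step 5: uniform innovations.}
Consider a flow chart with nodes $v=1,\dots,V$. Each node has two successors and an affine function $t^v$ of the last $q$ innovations. At time $n$ the chart moves to the first successor if $e_n\le t^v$, and to the second otherwise. Such a chart is a TMA model with $2V$ regimes. To see this, choose $C$ larger than every possible $|e_n-t^v|$, and give node $v$ the equation $y_n=2Cv+e_n-t^v$. Let the regimes $(2Cv-C,2Cv]$ and $(2Cv,2Cv+C]$ use the equations of its two successors, with the two outer regimes extended to half-lines.

Our chart works in rounds of a fixed length, padded by idle nodes. A round does the following.
\begin{enumerate}
\item It reads four innovations as $x'$. The vector read in the previous round serves as $x$.
\item It selects one of the polyhedra $P_i$ of Step 1 by tests of the form $e_n\le3/2$.
\item It checks each inequality $g\ge0$ of $P_i$, scaled so that $|g|<1/2$, by the test $e_n\le1+g$. Failure leads to the initial node, which begins a separate copy of the round with $x$ replaced by $0$.
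\item It tests $e_n\le z'-1/2$. Failure starts the next round. Success leads to an absorbing node, which has $t^v=3$ and is its own successor.
\end{enumerate}
The size of the chart and the order $q$ do not depend on $a$.

A check can be passed only if $g\ge0$, and it is passed with positive probability if $g>0$. So absorption from the initial node is impossible if $\mathcal M$ does not halt, and we get two stationary laws as in Step 4. If $\mathcal M$ halts, absorption from the initial node has positive probability. Each check also fails with positive probability, so absorption has positive probability from every node, whatever the past. Absorbing the $2V$ trajectories one after another shows that $\kappa=1$. \qed

\subsection{Proof of Theorem \ref{t5}}

If $p_c>1$, the index of the cyclic class of $Z_n$ is a non-constant periodic function of the solution. So the solution is not mixing.

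If $p_c=1$, then \eqref{doeblin} gives $\|P^n(z,\cdot)-\pi_c\|_{\mathrm{TV}}\le C\rho^n$ for $\pi_c$-almost every $z$. The pair $(y_n,e_n)$ is a function of $(Z_{n-1},Z_n)$. The Markov property therefore gives \eqref{phi}, also for events of the joint process, and hence mixing.

Finally, if $\EE e_0^2<\infty$, then $|y_n|\le\max_j|\ell_n(j)|$ is square integrable. Ibragimov's inequality \cite{Ibr} states that under \eqref{phi}
\[
|\operatorname{Cov}(y_0,y_n)|\le2(C\rho^n)^{1/2}\,\EE y_0^2 ,
\]
which gives the exponential decay. \qed

\end{document}
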